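# Solutions to the Einstein Constraints with Arbitrary Mean Curvature and Prescribed Volume on Compact Three-Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conformal form of the Einstein constraint equations is shown to be solvable on compact three-manifolds for every mean curvature, every transverse traceless tensor and every value of the physical volume, provided the cosmological constant is determined along with the solution. There is no smallness condition and no restriction on the Yamabe class. For smooth data it suffices that the conformal metric have no conformal Killing fields. When the Yamabe class is positive and the transverse traceless tensor vanishes, solutions are also shown to exist for every prescribed cosmological constant $\Lambda>\frac13\max\tau^2$, where $\tau$ is the mean curvature. This threshold is sharp for constant $\tau$.

## 1 Introduction

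Initial data for a spatially closed universe consist of a metric and an extrinsic curvature that satisfy the Einstein constraints on a compact three-manifold. The conformal method turns these constraints into an elliptic system whose inputs are a conformal metric, a transverse traceless tensor $\sigma$, a mean curvature $\tau$ and a cosmological constant $\Lambda$. Zhang and Lindblom [1] solved this system numerically on four manifolds, with $\sigma=0$ and with $\tau$ either constant (CMC) or mildly variable (VMC). They selected $\Lambda$ by an approximate integral condition designed to keep the conformal factor near one. Their later computations [2,3] treat CMC data on further manifolds. This paper proves that an exact version of their strategy succeeds for arbitrary $\sigma$ and $\tau$: whatever volume is requested, some $\Lambda$ gives a solution with that volume.

Previous existence theorems restrict the data. For $\Lambda=0$ they cover constant and nearly constant $\tau$ [4,5]. They also cover arbitrary $\tau$ when the Yamabe class is positive and $\sigma$ is small and non-zero [6,7], and those solutions are now known to be unique among solutions of small volume [8,9]. For other data there is a conditional criterion [10], and there are examples with no solution [11]. When $\Lambda>0$, solutions can fail to exist for large $\sigma$ [12], and the existence theorems for the coupled system use smallness assumptions [13,14]. A priori bounds were obtained in [15,16] for locally conformally flat metrics in the focusing case, which here means $3\Lambda>\tau^2$. The work closest in spirit to this one is that of Anderson [17]. He keeps $\Lambda=0$, fixes an integral norm of the conformal factor, and lets the amplitude of $\sigma$ vary. The resulting count of solutions is zero modulo two, so it does not force a solution of each size. Fixing the volume and letting $\Lambda$ vary is shown here to give degree $\pm1$.

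The main difficulty is that the coefficient of the critical non-linearity can be positive or can change sign, so the conformal factor might concentrate at a point. As in the Yamabe problem [18,19,20], concentration is excluded by the positive mass theorem, and existence then follows from degree theory. The normalization of the difference between a solution and its limiting profile comes from Chen and Lin [21]. A one-sided bound on this difference has also been used recently, in place of a Pohozaev identity, for the fully non-linear Yamabe problem in dimensions six and higher [22]. The argument given here uses a single global lower barrier. Outside the core of the concentration it needs only the sign of the term that couples the two constraints, and this is why no smallness assumption is required.

Section 2 gives the equations and states the results. Section 3 deforms the equations to a CMC problem that can be solved by hand. Section 4 proves uniform bounds along this deformation. Section 5 proves the existence theorems and compares them with the examples in [1]. Section 6 discusses what remains open. The Green's function used in Sec. 4 is constructed in the Appendix.

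## 2 The Einstein Constraints

This section fixes the notation and hypotheses, and states the two main results.

Let $M$ be a compact connected three-manifold without boundary, and let $g$ be the conformal metric. The scalar curvature $R$, the Laplacian $\Delta=\nabla^a\nabla_a$, and all norms and integrals refer to $g$. The physical fields are

$$
\hat g_{ab}=\phi^4g_{ab},\qquad \hat K_{ab}=\phi^{-2}(\sigma_{ab}+LW_{ab})+\tfrac13\tau\phi^4g_{ab},
$$

where $\phi>0$, $\sigma$ is trace-free and divergence-free, and $LW_{ab}=\nabla_aW_b+\nabla_bW_a-\frac23g_{ab}\nabla_cW^c$. The vacuum constraints with cosmological constant are

$$
-8\Delta\phi+R\phi=\left(2\Lambda-\tfrac23\tau^2\right)\phi^5+|\sigma+LW|^2\phi^{-7},\tag{2.1}
$$

$$
\nabla^b(LW)_{ba}=\tfrac23\phi^6\nabla_a\tau,\tag{2.2}
$$

and the physical volume is

$$
\mathcal V=\int\phi^6 .
$$

It is assumed throughout that $\tau$ is $C^1$ and $\sigma$ is continuous. Solutions are required to have $\phi,W\in W^{2,q}$ for every finite $q$. By elliptic regularity they are smooth when the data are smooth.

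Two hypotheses are used.

**(G)** Either $g$ is smooth and $(M,g)$ is not conformally diffeomorphic to the round sphere, or $g$ is $C^{1,1}$ and $M$ is orientable and not homeomorphic to $S^3$.

**(K)** There is a finite group $\mathcal S$ of diffeomorphisms, possibly trivial, that preserves $g$, $\sigma$ and $\tau$, and such that $X^a\nabla_a\tau=0$ for every $\mathcal S$-invariant conformal Killing field $X$.

Both hold, for all $\sigma$ and $\tau$, if $g$ is smooth and has no conformal Killing fields. Such metrics are generic on every $M$ [23]. The second alternative in (G) is intended for numerical reference metrics that are piecewise smooth and only $C^1$ across interfaces. Hypothesis (K) also allows, for example, a product metric on $\Sigma\times S^1$ whose only conformal Killing fields generate rotations of the circle, if $\sigma$ and $\tau$ are invariant under a reflection of the circle.

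Some such hypotheses are necessary. If $\tau$ is a first spherical harmonic on the round sphere, then $\nabla\tau$ is a conformal Killing field, and Eq. (2.2) would imply $\int\phi^6|\nabla\tau|^2=0$.

**Theorem 1.** *Assume (G) and (K). For every $V>0$ there is a real number $\Lambda$ for which Eqs. (2.1) and (2.2) have a solution with $\mathcal V=V$. Moreover, for any $0<V_-<V_+$ there is a connected set of solutions $(\phi,W,\Lambda)$ on which $\mathcal V$ takes every value in $[V_-,V_+]$.*

Let $\ell$ be the lowest eigenvalue of $-8\Delta+R$, and let $e>0$ be its eigenfunction, normalized by $\int e^2=1$. The sign of $\ell$ is the Yamabe class of $g$.

**Theorem 2.** *Assume (G) and (K), and suppose that $\ell>0$ and $\sigma=0$. Then Eqs. (2.1) and (2.2) have a solution for every*

$$
\Lambda>\tfrac13\max\tau^2 .\tag{2.3}
$$

Theorem 2 puts no restriction on the size of $\nabla\tau$. For constant $\tau$ the inequality (2.3) is also necessary, as noted in [1] for $R>0$. In that case $LW=0$, and integrating Eq. (2.1) against $e$ gives $\ell\int e\phi=(2\Lambda-\frac23\tau^2)\int e\phi^5$.

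Only standard facts about Eq. (2.2) are needed (see e.g. [6]). Its left side defines a Fredholm operator from $W^{2,q}$ to $L^q$. The kernel consists of the conformal Killing fields, and the range is their $L^2$-orthogonal complement. If $\phi$ is $\mathcal S$-invariant, averaging over $\mathcal S$ and using (K) shows that $\int\phi^6X^a\nabla_a\tau=0$ for every conformal Killing field $X$. Equation (2.2) then has a unique solution orthogonal to the kernel, and this solution is $\mathcal S$-invariant. From now on $W$ is taken orthogonal to the kernel. The elliptic estimate $\|W\|_{W^{2,q}}\le C_q\|\phi^6\|_{L^q}$ and the embedding $W^{1,7/2}\subset C^0$ give

$$
\|LW\|_{L^2}\le C\|\phi^6\|_{L^2},\qquad \|LW\|_{L^\infty}\le C\|\phi^6\|_{L^{7/2}}.\tag{2.4}
$$

Here and below, $c$ and $C$ denote positive constants that may depend on the data but not on the particular solution.

## 3 A Simple Constant Mean Curvature (CMC) Solution

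This section embeds the constraints in a family of equations, and computes the degree of the simplest member of the family.

Choose a constant $h_0<0$ with $h_0\le R$. For $0\le t\le1$ set $h_t=tR+(1-t)h_0$, so that $h_t\le R$. The deformed system consists of Eq. (2.2) together with

$$
-8\Delta\phi+h_t\phi=f\phi^5+A\phi^{-7},\qquad f=2\Lambda-\tfrac23t^2\tau^2,\quad A=t^2|\sigma+LW|^2 .\tag{3.1}
$$

At $t=1$ this is the original system.

Let $C^0_{\mathcal S}$ be the space of continuous $\mathcal S$-invariant functions. For positive $\phi\in C^0_{\mathcal S}$, determine $W$ from Eq. (2.2) and define

$$
\mathcal K_{t,V}(\phi,\Lambda)=\Big((1-8\Delta)^{-1}\big[(1-h_t)\phi+f\phi^5+A\phi^{-7}\big],\ \ \Lambda+V-\int\phi^6\Big).
$$

The fixed points of this map are exactly the invariant solutions of the deformed system with $\mathcal V=V$. The operator $(1-8\Delta)^{-1}$ maps $L^\infty$ into every $W^{2,q}$. Therefore $\mathcal K_{t,V}$ is continuous and compact, jointly in $(t,V,\phi,\Lambda)$ for bounded $V$, on the closure of each of the sets

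$$
\mathcal U_D=\{(\phi,\Lambda)\in C^0_{\mathcal S}\times\mathbb R:\ D^{-1}<\phi<D,\ |\Lambda|<D\}.
$$

At $t=0$, Eq. (3.1) is $-8\Delta\phi+h_0\phi=2\Lambda\phi^5$. Integration shows that $\Lambda<0$. Evaluating the equation at a maximum and at a minimum of $\phi$ gives $\max\phi^4\le h_0/(2\Lambda)\le\min\phi^4$. There is thus exactly one solution of volume $V$: the constant $\phi_0$ with $\int\phi_0^6=V$, together with $2\Lambda=h_0\phi_0^{-4}$.

The linearized equations at this solution are

$$
-8\Delta\,\delta\phi-4h_0\,\delta\phi=2\phi_0^5\,\delta\Lambda,\qquad\int\delta\phi=0 .
$$

Integrating the first gives $\delta\Lambda=0$, and then $\delta\phi=0$ because $h_0<0$. The fixed point is non-degenerate, so the Leray–Schauder degree satisfies

$$
\deg(I-\mathcal K_{0,V},\,\mathcal U_D,\,0)=\pm1\tag{3.2}
$$

for all sufficiently large $D$.

## 4 Bounds on Variable Mean Curvature (VMC) Solutions

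This section shows that solutions of the deformed system stay in a fixed $\mathcal U_D$ as long as their volumes stay in a compact interval of $(0,\infty)$. Concentration is first excluded for a scalar equation with a non-negative source. That result is then applied to the coupled system.

### 4.1 Exclusion of concentration

Around each $p\in M$ choose coordinates $x$, defined for $|x|<2\rho$, with $x(p)=0$ and

$$
g_{ij}=\delta_{ij}+O(|x|^2),\qquad\partial g_{ij}=O(|x|).
$$

They are obtained from a finite atlas by quadratic changes of coordinates, so $\rho$ and the constants can be taken independent of $p$. If $\Delta_0$ is the flat Laplacian in these coordinates, then

$$
|(\Delta-\Delta_0)w|\le C\left(|x|^2|\partial^2w|+|x||\partial w|\right).\tag{4.1}
$$

Let $r=|x|$ where $|x|\le\rho$, and let $r=\rho$ on the rest of $M$. Let $\eta(x)$ be a fixed smooth cutoff, equal to one for $|x|\le\rho$ and to zero for $|x|\ge3\rho/2$. The following lemma is proved in the Appendix. It is the only place where the exclusion of the sphere in (G) is used.

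**Lemma 1.** *There are constants $b\ge0$ and $\alpha_*>0$, with $\ell+b>0$, such that the operator $\mathcal P=-\Delta+\frac18(R+b)$ has the following property. For each $p$ there is a function $G=\eta/|x|+\alpha$ with $\mathcal PG=0$ on $M\setminus\{p\}$, and*

$$
c/r\le G\le C/r,\qquad\|\alpha\|_{C^{0,1/2}}\le C,\qquad\alpha(p)\ge\alpha_*,
$$

*uniformly in $p$.*

Let $U(y)=(1+|y|^2)^{-1/2}$, which solves $-\Delta_0U=3U^5$ on $\mathbb R^3$.

**Proposition 1.** *There is no sequence of points $p_k$, positive numbers $\mu_k\to0$, and positive functions $u_k\in W^{2,4}(M)$ satisfying*

$$
\mathcal Pu_k=3\mu_k^2\kappa_ku_k^5+F_k\tag{4.2}
$$

*with the following properties, expressed in the coordinates centered at $p_k$.*

*(a) The sequence $\kappa_k$ is precompact in $C^1(M)$, and $\kappa_k(p_k)=1$.*

*(b) The functions $v_k(y)=\mu_ku_k(\mu_ky)$ converge to $U$ locally uniformly, with $v_k(0)=1$ and $\partial v_k(0)=0$.*

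*(c) $F_k\ge0$ on $M$, and $\mu_k^3F_k(\mu_ky)=o(\mu_k)$ uniformly on bounded sets of $y$.*

Note that $\kappa_k$ may change sign. No upper bound on $u_k$ or $F_k$ is assumed outside the region $|x|=O(\mu_k)$.

*Proof.* Suppose there is such a sequence. The index $k$ is omitted, and subsequences are taken as needed.

*Step 1: an approximate solution.* Put $\beta=(\mu^2+|x|^2)^{-1/2}$, so that $-\Delta_0\beta=3\mu^2\beta^5$. Define

$$
B=G+\eta\,(\beta-1/|x|).
$$

Then $|B|\le C/r$, and $B=\beta+\alpha$ for $|x|\le\rho$. For $\mu\le|x|\le2\rho$ and $j\le2$,

$$
|\partial^j(\beta-1/|x|)|\le C\mu^2|x|^{-3-j}.
$$

Equation (4.1) therefore gives $\mathcal PB=3\mu^2\beta^5+O(\mu^2r^{-3})$ for $\mu\le|x|\le\rho$. In the same region $\kappa B^5=\beta^5+O(r^{-4})$, since $\kappa=1+O(r)$ and $\alpha=O(1)$. Where $r=\rho$, both $\mathcal PB$ and $\mu^2\kappa B^5$ are $O(\mu^2)$. Hence

$$
|\mathcal PB-3\mu^2\kappa B^5|\le C_1\mu^2r^{-4}\qquad\text{for }r\ge\mu.\tag{4.3}
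$$

Also fix $C_2$ so that $Q=C_2\mu^2r^{-4}$ satisfies $Q\ge15\mu^2|\kappa|B^4$.

*Step 2: a positive supersolution.* Equation (4.1) gives

$$
\mathcal P(\eta|x|^{-2})\le-2r^{-4}+Cr^{-2}\le-r^{-4}+C^2/4 .
$$

The function $\mathcal Pe=\frac18(\ell+b)e$ has a positive lower bound. So, for a large constant $C_3$, the function $\Theta=\eta|x|^{-2}-C_3e$ satisfies $\mathcal P\Theta\le-r^{-4}$ and $|\Theta|\le Cr^{-2}$.

Set $w=G-\mu\Theta$, so that $\mathcal Pw\ge\mu r^{-4}$. On $\Omega=\{r>N\mu\}$ one has $\mu|\Theta|\le C/(Nr)$ and $Q/r\le(C_2/N)\mu r^{-4}$. Fix $N\ge1$, independent of $k$, so large that

$$
c/r\le w\le C/r,\qquad(\mathcal P-Q)w\ge\tfrac12\mu r^{-4}\qquad\text{on }\Omega.\tag{4.4}
$$

*Step 3: a lower bound for $u$.* Define

$$
\psi=v-U,\qquad\varepsilon=\max\Big\{\mu,\ \max_{|y|\le N}|\psi|\Big\}.
$$

On $\partial\Omega$ one has $B-u=\alpha-\psi/\mu\le C\varepsilon/\mu$ and $w\ge c/(N\mu)$. There is therefore a constant $C_4\ge2C_1$ such that $Z=B-u-C_4\varepsilon w$ is non-positive on $\partial\Omega$.

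Where $Z>0$ one has $0<u<B$, and so $3\mu^2\kappa(B^5-u^5)\le Q(B-u)$. Equations (4.2)–(4.4), together with $F\ge0$ and $\varepsilon\ge\mu$, give

$$
(\mathcal P-Q)Z\le C_1\mu^2r^{-4}-\tfrac12C_4\varepsilon\mu r^{-4}\le0\qquad\text{on }\Omega\cap\{Z>0\}.
$$

The quotient $\zeta=Z/w$ satisfies the identity

$$
-\nabla^a(w^2\nabla_a\zeta)+\zeta\,w(\mathcal P-Q)w=w(\mathcal P-Q)Z .
$$

Multiply this by the positive part $\zeta_+$, which vanishes on $\partial\Omega$, and integrate over $\Omega$. The result is

$$
\int_\Omega w^2|\nabla\zeta_+|^2+\int_\Omega\zeta_+^2\,w(\mathcal P-Q)w\le0,
$$

so $\zeta_+=0$ by Eq. (4.4). Thus $u\ge B-C_4\varepsilon w$ on $\Omega$. In the rescaled variable this implies

$$
\psi(y)\ge\mu\,\alpha(\mu y)-C\varepsilon/|y|\qquad\text{for }N\le|y|\le\rho/\mu.\tag{4.5}
$$

*Step 4: the linearized limit.* Let $\Delta_\mu$ be the Laplacian of the metric $g_{ij}(\mu y)$. Equation (4.2) becomes

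$$
-\Delta_\mu v+\tfrac18\mu^2(R+b)v=3\kappa v^5+\mu^3F .
$$

Subtract the equation for $U$, and use Eq. (4.1) and (c). This gives, uniformly on bounded sets,

$$
-\Delta_\mu\psi=3\kappa\,(v^4+v^3U+v^2U^2+vU^3+U^4)\,\psi+3(\kappa-1)U^5+o(\mu).\tag{4.6}
$$

By (a), one may assume that $\kappa(\mu y)=1+\mu\,\xi\cdot y+o(\mu)$ on bounded sets, for a fixed vector $\xi$. One may also assume that $\mu/\varepsilon\to\theta\in[0,1]$.

The functions $\psi/\varepsilon$ vanish at the origin. By Eq. (4.5) and the definition of $\varepsilon$, they are bounded below by a constant $-C$ on $|y|\le\rho/\mu$. By Eq. (4.6), they solve linear equations whose coefficients and sources are bounded on each ball. The inhomogeneous Harnack inequality [24, Theorems 8.17 and 8.18], applied to $\psi/\varepsilon+C$, therefore bounds them on each ball. Elliptic estimates then give convergence in $C^1_{\rm loc}(\mathbb R^3)$ to a function $\omega$ with

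$$
-\Delta_0\omega=15U^4\omega+3\theta\,(\xi\cdot y)\,U^5,\qquad\omega(0)=0,\quad\partial\omega(0)=0.\tag{4.7}
$$

Equation (4.5) and Lemma 1 give, in addition,

$$
\omega(y)\ge\theta\alpha_*-C/|y|\qquad\text{for }|y|\ge N.\tag{4.8}
$$

*Step 5: the contradiction.* Let $\bar\omega(s)$ be the average of $\omega$ over the sphere $|y|=s$. The last term in the differential equation (4.7) is odd, so its average vanishes. Since $\bar\omega(0)=0$,

$$
\bar\omega(s)=-15\int_0^s s'\Big(1-\frac{s'}{s}\Big)U(s')^4\,\bar\omega(s')\,ds' .
$$

Gronwall's inequality gives $\bar\omega\equiv0$. Averaging Eq. (4.8) and letting $s\to\infty$ shows that $\theta\alpha_*\le0$. Hence $\theta=0$. For large $k$ this means that $\varepsilon=\max_{|y|\le N}|\psi|$, and therefore

$$
\max_{|y|\le N}|\omega|=1.\tag{4.9}
$$

On the other hand, $\bar\omega=0$ and $\omega\ge-C/|y|$ imply that the average of $|\omega|$ over $|y|=s\ge N$ is at most $2C/s$. The function $|y|^2U^4$ is bounded, so the interior estimate for Eq. (4.7) on balls of radius $|y|/2$ gives $|\omega|\le CU$.

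The metric $4U^4\delta_{ij}$ is that of the unit three-sphere with one point removed. By the conformal covariance of the conformal Laplacian, Eq. (4.7) with $\theta=0$ becomes $-\Delta_{S^3}(\omega/U)=3\,\omega/U$. Since $\omega/U$ is bounded, the missing point is a removable singularity. Thus $\omega/U$ is the restriction to $S^3$ of a linear function on $\mathbb R^4$. It vanishes together with its gradient at one point of $S^3$, so it vanishes identically. This contradicts Eq. (4.9). ∎

### 4.2 Application to the coupled system

**Proposition 2.** *Fix $\Lambda_-\in\mathbb R$, $m_->0$, $V_+>0$ and $\Lambda_0>\frac13\max\tau^2$. Consider the solutions of Eqs. (2.2) and (3.1), for all $t\in[0,1]$, that have $\Lambda\ge\Lambda_-$ and $\max\phi\ge m_-$, and that satisfy either*

$$
\text{(i) }\ \mathcal V\le V_+\qquad\text{or}\qquad\text{(ii) }\ \Lambda\ge\Lambda_0 .
$$

*Then $\Lambda$ and $\max\phi$ are uniformly bounded on this set of solutions.*

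*Proof.* Write $m=\max\phi$ and $\lambda=\max\{1,\Lambda\}$. It suffices to bound $\lambda m^4$.

*Step 1: the size of the coupling term.* In both cases $\int\phi^4\le C$. In case (i) this is Hölder's inequality. In case (ii), $f$ has a positive lower bound, and dividing Eq. (3.1) by $\phi$ and integrating gives

$$
\int f\phi^4=\int h_t-8\int|\nabla\log\phi|^2-\int A\phi^{-8}\le C .
$$

It follows that $\|\phi^6\|_{L^{7/2}}=(\int\phi^{21})^{2/7}\le Cm^{34/7}$. Equation (2.4) and $m\ge m_-$ then give

$$
A\le Cm^{68/7}.\tag{4.10}
$$

What matters below is that this exponent is less than $10$.

*Step 2: the limiting profile.* Suppose that $\nu=(\lambda m^4)^{-1/2}\to0$ along a sequence of solutions. Center the coordinates at a maximum point $p$ of $\phi$, and set $z(y)=\phi(\nu y)/m$. Then $0<z\le1=z(0)$, and

$$
-8\Delta_\nu z+\nu^2h_tz=(f/\lambda)\,z^5+a\,z^{-7},\qquad a=\nu^2m^{-8}A.\tag{4.11}
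$$

The coefficient $f/\lambda$ is bounded. Since $m\le\nu^{-1/2}$, Eq. (4.10) gives

$$
0\le a\le C\nu^2m^{12/7}\le C\nu^{8/7}.\tag{4.12}
$$

To control the factor $z^{-7}$, multiply Eq. (4.11) by $z^7$. This shows that $-\Delta_\nu(z^8)\le C$. Since $z(0)=1$, the local maximum principle [24, Theorem 8.17] on a sufficiently small fixed ball gives $\int_{|y|\le1}z\,dy\ge c$. Equation (4.11) also implies $-\Delta_\nu z+Cz\ge0$. The weak Harnack inequality [24, Theorem 8.18] therefore bounds $z$ away from zero on every fixed ball.

A subsequence now converges in $C^1_{\rm loc}$ to a positive solution of

$$
-8\Delta_0z_\infty=f_*z_\infty^5\quad\text{on }\mathbb R^3,\qquad f_*=\lim f(p)/\lambda,
$$

with $z_\infty\le z_\infty(0)=1$.

The constant $f_*$ is positive. If $\lambda\to\infty$ then $f_*=2$. If $\lambda$ is bounded and (ii) holds, then $f/\lambda$ has a positive lower bound. If $\lambda$ is bounded and (i) holds, then $m^6\nu^3=\lambda^{-3/2}$ gives

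$$
\int_{\mathbb R^3}z_\infty^6\,dy\le\liminf\lambda^{3/2}\mathcal V<\infty .
$$

In that case $z_\infty$ is not constant. It attains its maximum, so it cannot be subharmonic, and again $f_*>0$.

By the theorem of Caffarelli, Gidas and Spruck [25], every positive solution of $-\Delta_0v=3v^5$ on $\mathbb R^3$ has the form $s^{1/2}U(s(y-y_0))$. Hence $z_\infty(y)=U(\sqrt{f_*/24}\;y)$.

*Step 3: reduction to Proposition 1.* Define

$$
\mu=\Big(\frac{24}{f(p)\,m^4}\Big)^{1/2},\qquad u=\frac{\phi}{m\mu},\qquad\kappa=\frac{f}{f(p)} .
$$

Then Eq. (4.2) holds with

$$
F=\frac{A\phi^{-7}+(R+b-h_t)\phi}{8m\mu}.
$$

Each $\kappa$ is a linear combination of $1$ and $\tau^2$ with bounded coefficients, which gives (a). Since $\mu/\nu\to\sqrt{24/f_*}$, Step 2 gives (b). The source $F$ is non-negative because $h_t\le R$ and $b\ge0$. Finally, Eq. (4.12) gives, on bounded sets of $y$,

$$
\mu^3F(\mu y)=\tfrac18\mu^2\left[m^{-8}A\,v^{-7}+(R+b-h_t)\,v\right]=O(\mu^{8/7}),
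$$

which proves (c). Proposition 1 excludes such a sequence. ∎

**Proposition 3.** *For any $0<V_-\le V_+$ there is a constant $D$ such that every solution of Eqs. (2.2) and (3.1) with $t\in[0,1]$ and $V_-\le\mathcal V\le V_+$ satisfies $D^{-1}<\phi<D$ and $|\Lambda|<D$.*

*Proof.* Multiplying Eq. (3.1) by $\phi^7$ and integrating gives

$$
56\int\phi^6|\nabla\phi|^2+\int h_t\phi^8=\int f\phi^{12}+\int A .
$$

Since $f\le2\Lambda$, the first estimate in Eq. (2.4) implies $-2\Lambda\int\phi^{12}\le C(1+\int\phi^{12})$. Also $\int\phi^{12}\ge c\mathcal V^2$, so

$$
\Lambda\ge-C(1+\mathcal V^{-2}).
$$

Moreover $\max\phi\ge cV_-^{1/6}$. Case (i) of Proposition 2 now bounds $\Lambda$ and $\max\phi$ from above.

With these bounds, Eq. (3.1) implies $-\Delta\phi+C\phi\ge0$. The weak Harnack inequality on the connected manifold $M$ then gives $\min\phi\ge c\int\phi\ge c\,V_-/(\max\phi)^5$. ∎

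## 5 Existence of VMC Solutions

This section completes the proofs of the two theorems, and then applies them to the data used in [1].

*Proof of Theorem 1.* Given $V_-<V_+$, choose $D$ as in Proposition 3. No map $\mathcal K_{t,V}$ with $t\in[0,1]$ and $V\in[V_-,V_+]$ has a fixed point on $\partial\mathcal U_D$. Homotopy invariance and Eq. (3.2) give

$$
\deg(I-\mathcal K_{1,V},\,\mathcal U_D,\,0)=\pm1 ,
$$

so there is a solution for each such $V$.

The Leray–Schauder continuation theorem [26] states that a compact homotopy with non-zero degree and no boundary fixed points has a connected set of fixed points joining the two ends of the parameter interval. Applying it with $V$ as the parameter gives the second assertion, since $W$ depends continuously on $\phi$. ∎

*Proof of Theorem 2.* Fix $\Lambda_0>\frac13\max\tau^2$. Case (ii) of Proposition 2, with $m_-=1$, bounds $\max\phi$ for all solutions with $\Lambda\ge\Lambda_0$. Their volumes are therefore bounded. Hence, if $V_+$ is large enough, every solution of volume $V_+$ has $\Lambda<\Lambda_0$.

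Small volumes are treated with an integral estimate of the kind used in [8,9]. The function $\chi=\phi/e$ satisfies

$$
-8\nabla^a(e^2\nabla_a\chi)+\ell e^2\chi=e\left[\left(2\Lambda-\tfrac23\tau^2\right)\phi^5+|LW|^2\phi^{-7}\right].
$$

Multiply by $\chi^7$, integrate, and use Eq. (2.4). With $\lambda=\max\{1,\Lambda\}$ this gives

$$
\int e^2\left(\tfrac72|\nabla\chi^4|^2+\ell\chi^8\right)\le C\lambda\int\phi^{12}.
$$

Since $\ell>0$, the Sobolev inequality bounds the left side below by $c\|\phi^4\|_{L^6}^2$. Hölder's inequality gives $\int\phi^{12}\le\mathcal V^{2/3}\|\phi^4\|_{L^6}^2$. Therefore

$$
\max\{1,\Lambda\}\ge c\,\mathcal V^{-2/3}.
$$

Hence, if $V_-$ is small enough, every solution of volume $V_-$ has $\Lambda>\Lambda_0$.

Theorem 1 provides a connected set of solutions containing members of both volumes. The continuous function $\Lambda$ takes the value $\Lambda_0$ somewhere on this set. ∎

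The VMC data in [1] have $\sigma=0$ and

$$
\tau=|\langle R\rangle|^{1/2}\Big[1+s\big(\tfrac{525}{64}\big)^{3/2}H\Big],\qquad\Lambda=\tfrac12\langle R\rangle+\tfrac19(3+s^2)|\langle R\rangle| .
$$

Here $\langle R\rangle$ is the average scalar curvature, $s\le0.1$ is the variance parameter, and $H$ is a product of three polynomials with $|H|\le(8/15)^3$. It follows that

$$
\tfrac13\max\tau^2\le\tfrac13\big[1+s(7/3)^{3/2}\big]^2|\langle R\rangle|<0.62\,|\langle R\rangle| .
$$

For three of the four examples, $S2\times S1$, $L(8,3)$ and $SFS[S2:(2,1)(2,1)(2,-1)]$, the reported $\langle R\rangle$ is positive. Then $\Lambda\ge\frac56\langle R\rangle$, so the values used in [1] satisfy Eq. (2.3). Theorem 2 therefore gives exact solutions at those values, provided the data have the regularity assumed here and satisfy (K) and $\ell>0$. These properties of the particular numerically constructed metrics are not verified here, although the positive curvature CMC solutions computed in [1] are numerical evidence that $\ell>0$. Under (G) and (K), Theorem 1 applies to all four examples, including $G2\times S1$, for any value of $s$ and any volume. The value of $\Lambda$ it produces need not be the one used in [1].

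## 6 Discussion

Exchanging one number in the data of the conformal method, the cosmological constant, for another, the volume, gives a problem that is always solvable under (G) and (K). Every compact three-manifold therefore carries solutions of the constraints with a generic conformal metric and with freely chosen mean curvature, transverse traceless tensor and volume. For the data with $\sigma=0$ considered in [1], in the positive Yamabe class, the inequality $3\Lambda>\tau^2$ that is necessary in the CMC case remains sufficient however rapidly $\tau$ varies.

The results have limits. Theorem 1 does not prescribe the value or the sign of $\Lambda$, so it is consistent with the non-existence results at fixed $\Lambda$ in [11,12]. Uniqueness is not claimed, and it already fails in the special case $\sigma=\tau=0$, which is the Yamabe problem. The constant in Proposition 3 is obtained by contradiction and is not explicit.

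The proof does suggest a numerical approach. One can append the volume condition to the constraints, solve for $\Lambda$ along with $\phi$ and $W$, and follow the family (3.1) from its explicit solution at $t=0$. Proposition 3 shows that the exact solutions in this family can neither diverge nor collapse. Whether the approach is efficient in practice has not been tested.

## Appendix: Green's Functions with Positive Mass

This appendix proves Lemma 1. Let $b$ be any constant with $\ell+b>0$, so that $\mathcal P$ is coercive. On $M\setminus\{p\}$ define

$$
S_p=-\mathcal P(\eta/|x|).
$$

Equation (4.1) gives $|S_p|\le C/r$, so $S_p$ is bounded in $L^2$ uniformly in $p$. Thus $\alpha_p=\mathcal P^{-1}S_p$ is uniformly bounded in $W^{2,2}\subset C^{0,1/2}$. The function $G_p=\eta/|x|+\alpha_p$ satisfies $\mathcal PG_p=4\pi\delta_p$ and $G_p\le C/r$.

On a ball of fixed small radius about $p$ one has $G_p\ge1/(2r)$. Coercivity gives $G_p\ge0$ outside this ball, and the Harnack inequality then gives $G_p\ge c/r$ everywhere. It remains to choose $b\ge0$ so that $\alpha_p(p)$ has a positive lower bound.

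*The case $\ell\le0$.* Take $b=-\ell+8\gamma$ with $\gamma>0$ small, so that $\mathcal Pe=\gamma e$. Testing the distributional identity $\mathcal P(\eta/|x|)=4\pi\delta_p-S_p$ against $e$ gives

$$
\int e\,S_p=4\pi e(p)+O(\gamma).
$$

The lowest eigenvalue is simple. On the orthogonal complement of $e$, the operator $\mathcal P^{-1}:L^2\to W^{2,2}$ is therefore bounded uniformly as $\gamma\to0$. Consequently

$$
\alpha_p(p)=4\pi\gamma^{-1}e(p)^2+O(1),
$$

uniformly in $p$. Fixing a sufficiently small $\gamma$ proves the lemma in this case.

*The case $\ell>0$.* Take $b=0$. The positive mass theorem is used in the following form: *if $\ell>0$ and (G) holds, then the constant term $\alpha_p(p)$ of the Green's function of $-\Delta+\frac18R$ is strictly positive at every point $p$.* For smooth metrics this is due to Schoen and Yau [27]; see also [28,29]. For $W^{2,q}$ metrics with $q>3$ on orientable three-manifolds, which include the $C^{1,1}$ metrics in (G), it is established in [30, Sec. 5] using [31].

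These references use particular representatives of the conformal class, but the sign does not depend on that choice. If $d$ is the distance from $p$, then $\alpha_p(p)=\lim_{d\to0}(G_p-1/d)$. Under $g\to u^4g$ with $u\in C^1$, the function $G_p$ is divided by $u(p)u$, while $d$ is multiplied by $u(p)u\,(1+o(d))$. Thus $\alpha_p(p)$ is divided by $u(p)^2$.

Finally, $M$ is covered by finitely many compact sets on each of which the coordinates $x$ can be chosen to depend continuously on $p$. On each such set the map $p\mapsto S_p$ is continuous in $L^2$, because $S_p$ varies continuously away from the pole and $|S_p|\le C/r$. Hence $\alpha_p(p)$ is continuous in $p$, and it has a positive minimum $\alpha_*$. ∎

## References

1. F. Zhang and L. Lindblom, Gen. Relativ. Gravit. **54**, 131 (2022); arXiv:2208.01845.
2. F. Zhang and L. Lindblom, *Solving the Einstein constraints numerically on compact three-manifolds using hyperbolic relaxation*, arXiv:2402.08880.
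3. F. Zhang and L. Lindblom, *Solving Einstein's equation numerically on manifolds with non-orientable spatial slices*, arXiv:2604.22954.
4. J. Isenberg, Class. Quantum Grav. **12**, 2249 (1995).
5. J. Isenberg and V. Moncrief, Class. Quantum Grav. **13**, 1819 (1996).
6. M. Holst, G. Nagy and G. Tsogtgerel, Commun. Math. Phys. **288**, 547 (2009).
7. D. Maxwell, Math. Res. Lett. **16**, 627 (2009).
8. R. Gicquaud, *What uniqueness for the Holst–Nagy–Tsogtgerel–Maxwell solutions to the Einstein conformal constraint equations?*, arXiv:2401.07225.
9. A. Coudray and R. Gicquaud, *A new approach towards the construction of initial data in general relativity with positive Yamabe invariant and arbitrary mean curvature*, arXiv:2603.21214.
10. M. Dahl, R. Gicquaud and E. Humbert, Duke Math. J. **161**, 2669 (2012).
11. T. C. Nguyen, Commun. Anal. Geom. **26**, 1169 (2018).
12. E. Hebey, F. Pacard and D. Pollack, Commun. Math. Phys. **278**, 117 (2008).
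13. B. Premoselli, Commun. Math. Phys. **326**, 543 (2014).
14. R. Gicquaud and T. C. Nguyen, *Solutions to the Einstein-scalar field constraint equations with a small TT-tensor*, arXiv:1502.05164.
15. O. Druet and B. Premoselli, *Stability of the Einstein-Lichnerowicz constraints system*, arXiv:1312.6574.
16. B. Premoselli, *Stability and instability of the Einstein-Lichnerowicz constraint system*, arXiv:1502.04233.
17. M. T. Anderson, *On the conformal method for the Einstein constraint equations*, arXiv:1812.06320.
18. R. Schoen, *On the number of constant scalar curvature metrics in a conformal class*, in Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. **52**, 311 (1991).
19. Y. Y. Li and M. Zhu, Commun. Contemp. Math. **1**, 1 (1999).
20. O. Druet, Int. Math. Res. Not. **2004**, no. 23, 1143.
21. C.-C. Chen and C.-S. Lin, J. Differential Geom. **49**, 115 (1998).
22. *Compactness of the solution set of the fully nonlinear Yamabe problem under a non-vanishing Weyl curvature condition in dimensions $n\ge6$*, arXiv:2612.21209.
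23. R. Beig, P. T. Chruściel and R. Schoen, Ann. Henri Poincaré **6**, 155 (2005).
24. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed. (Springer, 1983).
25. L. Caffarelli, B. Gidas and J. Spruck, Commun. Pure Appl. Math. **42**, 271 (1989).
26. J. Leray and J. Schauder, Ann. Sci. École Norm. Sup. **51**, 45 (1934).
27. R. Schoen and S.-T. Yau, Commun. Math. Phys. **65**, 45 (1979).
28. R. Schoen, J. Differential Geom. **20**, 479 (1984).
29. J. M. Lee and T. H. Parker, Bull. Amer. Math. Soc. **17**, 37 (1987).
30. R. Avalos, A. Cogo and A. Royo Abrego, *Conformal Green functions and Yamabe metrics of Sobolev regularity*, arXiv:2507.01674.
31. D. A. Lee and P. G. LeFloch, Commun. Math. Phys. **339**, 99 (2015).
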